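\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{Nguy$\tilde{\hat{\mathrm{e}}}$n Phan}

\title[Homology vanishing for nonpositively curved ends]
{A short proof of homology vanishing for ends of finite volume,
nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramidi proved that, for a tame, complete, finite volume manifold $M$ of
dimension $n\geq 3$ and bounded nonpositive curvature, neither the
$\pi_1M$-cover nor the universal cover of the boundary has homology in
degrees $\geq n-2$. We give a short proof of both statements. Duality turns
them into statements about affine actions on a group ring, and the Margulis
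lemma spreads a fixed point of such an action along a whole component of the
thin part. The argument also shows that $\pi_1M$ is freely indecomposable
whether or not $M$ is tame, which answers a question of Avramidi.
\end{abstract}
\maketitle

\section*{Introduction}
A manifold $M$ is \emph{tame} if it is homeomorphic to the interior of a
compact manifold $\overline M$, whose boundary we then write as $\partial M$.
Gromov \cite{Gr} showed that complete manifolds of finite volume and curvature
$-1\leq K<0$ are tame, and that this can fail once zero curvature is allowed.
It is natural to ask which closed manifolds arise as $\partial M$. In
negative curvature and dimension four, \NP{} found that the components of
$\partial M$ must be aspherical (see \cite[Theorem 1]{Av}). Avramidi extended
her result to the following two theorems. In them, $\partial\widetilde M$ is
the preimage of $\partial M$ in the universal cover of $\overline M$, and
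$\widetilde{\partial M}$ is the disjoint union of the universal covers of the
components of $\partial M$.

\begin{theorem}[{\cite[Theorem 2]{Av}}]\label{main}
Suppose that $M$ is a tame, complete Riemannian manifold of dimension
$n\geq 3$, with finite volume and sectional curvature $-1\leq K\leq 0$. Then
\[
H_{\geq n-2}(\partial\widetilde M)=0.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{Av}}]\label{universal}
Every such $M$ also satisfies $H_{\geq n-2}(\widetilde{\partial M})=0$.
\end{theorem}

Theorem \ref{main} is the main result of \cite{Av}. Our purpose is to give a
short proof of it. Theorem \ref{universal} then needs only one more
observation.

\subsection*{Applications}
The proof makes so little use of tameness that the group theoretic
consequences of Theorem \ref{main} drawn in \cite{Av} survive without it.
This answers the last question of that paper.

\begin{theorem}\label{wild}
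Suppose that $M$ is a complete Riemannian manifold of dimension $n\geq 3$,
with finite volume and $-1\leq K\leq 0$, and put $\Gamma=\pi_1M$. Then
$H^1(\Gamma;\Z\Gamma)=0$, and $\Gamma$ is not a free product of two nontrivial
groups.
\end{theorem}

\subsection*{Methods}
The proof in \cite{Av} fills $(n-2)$-cycles in the thin part. It establishes
local vanishing results on horospheres and on minsets, and glues them together
with nerves, spectral sequences and an induction on ranks of nilpotent groups.
Poincar\'e duality is applied afterwards, to obtain
$H^1(\Gamma;\Z\Gamma)=0$.

We apply duality first. A class in $H^1(\Gamma;\Z\Gamma)$ is represented by an
affine action of $\Gamma$ on $\Z\Gamma$, and we must show that the group of
each end has a fixed point. An infinite subgroup has at most one fixed point,
so there is nothing to glue, and connectedness of the end does all the work.
The argument breaks down only when the group of the end is cyclic. In that
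case a single closest point projection shows that the corresponding component
of the thin part is a homotopy circle, which is impossible for $n\geq 3$. We
never use the sphere at infinity, and never distinguish parabolic from
semisimple isometries. The only geometric inputs are convexity and the
Margulis lemma.

\subsection*{An illustrative example}
Suppose that $\Gamma=A*B$, and pretend that isometries which are short at the
same point of $\widetilde M$ commute. The centralizer of a nontrivial element
of $A$ lies in $A$. So if one nontrivial short isometry belongs to $A$, then
so does every short isometry that we meet as we walk through the same
component $Y$ of the thin part. The stabilizer of $Y$ conjugates these
isometries among themselves, so it too lies in $A$. In the actual proof, the
stabilizer of a point in an affine action plays the role of $A$, and the
vanishing of an iterated commutator replaces commutativity.

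\subsection*{Relation to earlier work}
Avramidi and \NP{} \cite{AN} later showed that
$H_{\geq\lfloor n/2\rfloor}(\partial\widetilde M)=0$, under the additional
hypothesis that $M$ has no arbitrarily short closed geodesics. Their proof
builds an analogue of the rational Tits building at infinity and estimates its
dimension. For $n\geq 5$ their range is larger than that of
Theorem~\ref{main}, and our method does not reach it.

The group theoretic ideas used here are known. Trapping a group in a subgroup
by following chains of commuting elements is the method of Anderson, Aramayona
and Shackleton \cite{AAS}; see also Karlsson and Noskov \cite{KN}. The
principle that the vanishing of a cocycle spreads from a subgroup across
infinite intersections with its conjugates appears in the work of Popa
\cite{Po} and of Peterson and Thom \cite{PT}; see also \cite{Go}.
Lemma~\ref{trap} combines this principle with a form of the fact that an
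infinite, finitely generated, commensurated subgroup of infinite index forces
one end (see \cite[Theorem 1.4.11]{Mi}). It serves as an elementary substitute
for Stallings' theorem on ends of groups. The projection in Lemma~\ref{circle}
is a standard device, found in \cite{BGS} and \cite{Av}. What we add is the
observation that these tools suffice for Theorems
\ref{main}--\ref{wild}. Apart from the textbook facts recalled in Sections
\ref{geometry} and \ref{topology}, everything is proved below.

\subsection*{Contents}
Sections \ref{geometry}, \ref{topology} and \ref{groups} contain the geometry,
the topology and the group theory that we need. Theorems \ref{main},
\ref{universal} and \ref{wild} are proved in Sections \ref{mainproof},
\ref{covers} and \ref{infinite}. We close with a question.

\section{Nonpositively curved geometry}\label{geometry}
Throughout, $M$ is a connected, complete $n$-manifold with $-1\leq K\leq 0$.
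Its universal cover $\widetilde M$ is contractible and its fundamental group
$\Gamma$ is torsionfree. The displacement function
$d_\gamma(x)=d(x,\gamma x)$ of $\gamma\in\Gamma$ is convex, and is invariant
under the centralizer of $\gamma$. The closest point projection onto a
nonempty closed convex subset of $\widetilde M$ is $1$-Lipschitz, and commutes
with the isometries preserving that subset. For these facts see
\cite[Chapters II.2, II.4 and II.6]{BH}.

\subsection{A relation between short isometries}
The Margulis lemma \cite[\S\S8--9]{BGS} provides constants $\mu>0$ and
$I\in\mathbb N$, depending only on $n$, such that elements of $\Gamma$ moving
a common point by less than $\mu$ generate a group with a nilpotent subgroup
of index at most $I$. Put $m=I!$ and define words in two letters $a,b$ by
\[
w_0=b^m,\qquad w_{j+1}=w_j\,a^m\,w_j^{-1}\,a^{-m}.
\]

\begin{lemma}\label{relation}
If $a,b\in\Gamma$ move a common point by less than $\mu$, then $w_n(a,b)=1$.
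\end{lemma}

\begin{proof}
The elements $a^m$ and $b^m$ lie in a nilpotent subgroup of finite index in
$\langle a,b\rangle$. This subgroup is finitely generated and torsionfree, so
its nilpotency class is at most its Hirsch length, which equals its
cohomological dimension \cite[VIII.2]{Br}. The latter is at most $n$, because
the subgroup acts freely and properly on $\widetilde M$.
\end{proof}

\subsection{The thin part}\label{thin}
Let $\widetilde M_{<\eps}=\bigcup_{\gamma\neq 1}\{d_\gamma<\eps\}$, and let
$M_{<\eps}$ be its image in $M$. This is the open set where the injectivity
radius is less than $\eps/2$, so it misses any given compact set once $\eps$
is small enough. If $M$ has finite volume, then $M\setminus M_{<\eps}$ is
compact. Indeed, an $\eps/2$-ball centered in this closed set has at least the
Euclidean volume, so the set contains no infinite $\eps$-separated subset.

Let $T$ be a component of $M_{<\eps}$, let $Y$ be a component of
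$\widetilde M_{<\eps}$ over $T$, and let $\Lambda\leq\Gamma$ be the stabilizer
of $Y$. Then $T=Y/\Lambda$, and $\Lambda$ is the image of $\pi_1T$ in
$\Gamma$.

\begin{lemma}\label{circle}
If $\Lambda$ is virtually cyclic, then $T$ is homotopy equivalent to a circle.
\end{lemma}

\begin{proof}
Suppose that $y\in Y$ and $\gamma\neq 1$ satisfy $d_\gamma(y)<\eps$. The
convex set $\{d_\gamma<\eps\}$ contains $y$, so it lies in $Y$. It also
contains $\gamma y$, so $\gamma\in\Lambda$. In particular $\Lambda$ is
nontrivial. Being torsionfree and virtually cyclic, it is isomorphic to $\Z$.

Fix one such pair $(y_0,\gamma_0)$ and put
$C=\{d_{\gamma_0}\leq d_{\gamma_0}(y_0)\}\subset Y$. This set is nonempty,
closed and convex, and it is $\Lambda$-invariant because $\Lambda$ is abelian.
Let $p$ be the closest point projection onto $C$. For any pair $(y,\gamma)$ as
above,
\[
d_\gamma(p(y))=d(p(y),p(\gamma y))\leq d_\gamma(y)<\eps,
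\]
so the segment from $y$ to $p(y)$ lies in $\{d_\gamma<\eps\}\subset Y$. These
segments give a deformation retraction of $Y$ onto $C$. Hence $Y$ is
contractible and $T=Y/\Lambda$ is a $K(\Z,1)$.
\end{proof}

\section{Algebraic topology}\label{topology}
For the material in this section see \cite{Br} and \cite[Section 3.H]{Ha}.

\subsection{Cohomology in degrees zero and one}
In these two degrees, the cohomology of a path connected space with local
coefficients agrees with that of its fundamental group. For a group $G$, view
$\Z G$ as the finitely supported functions $G\to\Z$, with $G$ acting by left
translation. An infinite subgroup fixes no nonzero element of $\Z G$. In
particular $H^0(G;\Z G)=0$ if $G$ is infinite.

A class in $H^1(G;\Z G)$ is represented by a \emph{cocycle}, that is, a map
$c\colon G\to\Z G$ with $c(gh)=c(g)+gc(h)$. The cocycle defines an
\emph{affine action}
\[
g\star v=gv+c(g)
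\]
of $G$ on $\Z G$. The class restricts to zero on a subgroup exactly when that
subgroup has a fixed point for $\star$. Since $g\star u-g\star v=g(u-v)$,
\begin{equation}\label{unique}
\text{an infinite subgroup has at most one fixed point for $\star$.}
\end{equation}

\subsection{Duality}
Let $W$ be a compact connected topological $k$-manifold with fundamental group
$G$ and universal cover $\widetilde W$. Poincar\'e--Lefschetz duality for $W$
and for $\partial W$ gives
\begin{align}
H^i(W,\partial W;\Z G)&\cong H_{k-i}(\widetilde W),\label{dual1}\\
H^i(\partial W;\Z G)&\cong H_{k-1-i}(\partial\widetilde W).\label{dual2}
\end{align}
If instead $W$ has no boundary but is possibly noncompact, then
\begin{equation}\label{dual3}
H^i_c(W;\Z G)\cong H_{k-i}(\widetilde W).
\end{equation}
Orientability is not needed: twisting $\Z G$ by the orientation character
$\omega\colon G\to\{\pm1\}$ gives an isomorphic module, via
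$g\mapsto\omega(g)g$.

\section{Almost malnormal subgroups}\label{groups}
A subgroup $H\leq G$ is \emph{almost malnormal} if $H\cap g^{-1}Hg$ is finite
for every $g\notin H$. For such a subgroup,
\begin{equation}\label{mal}
\text{if $h\in H$ has infinite order and $ghg^{-1}\in H$, then $g\in H$.}
\end{equation}

\begin{lemma}\label{trap}
Let $c\colon G\to\Z G$ be a cocycle and let $a\in G$ have infinite order. Then
$a$ lies in an almost malnormal subgroup $H$ which either has a fixed point
for $\star$ or is virtually cyclic.
\end{lemma}

\begin{proof}
If $a$ fixes a point $v$, let $H$ be the stabilizer of $v$. The group
$H\cap g^{-1}Hg$ fixes both $v$ and $g^{-1}\star v$, so by \eqref{unique} it
is finite unless $g\in H$.

Suppose now that $a$ has no fixed point. For $h\in G$ of infinite order,
define a function $\tau(h)\colon G\to\Z$ as the pointwise limit
\[
\tau(h)=\lim_{k\to\infty}\bigl(h^k\star v-h^{-k}\star v\bigr)
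       =\sum_{i\in\Z}h^ic(h).
\]
The limit exists and does not depend on $v\in\Z G$. Indeed, the expression in
parentheses equals $h^kv-h^{-k}v+\sum_{i=-k}^{k-1}h^ic(h)$, and a point of $G$
lies in only finitely many of the $h^i$-translates of a finite set. The limit
formula gives
\begin{equation}\label{tau}
\tau(h^j)=\pm\tau(h)\quad(j\neq 0),\qquad \tau(ghg^{-1})=g\tau(h),
\end{equation}
where for the second identity we use $g\star v$ in place of $v$.

Let $F$ be the support of $c(a)$, a finite set, and let
$S\subset\langle a\rangle F$ be the support of $\tau(a)$. If $S$ were empty,
then
\[
u=\sum_{i\geq 0}a^ic(a)=-\sum_{i<0}a^ic(a)
\]
would be supported in the finite set
$\bigl(\bigcup_{i\geq0}a^iF\bigr)\cap\bigl(\bigcup_{i<0}a^iF\bigr)$ and would
satisfy $au+c(a)=u$. Since $a$ has no fixed point, we may therefore pick
$s\in S$.

Let $H$ be the commensurator of $\langle a\rangle$, that is, the subgroup of
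all $g$ such that $ga^jg^{-1}=a^l$ for some $j,l\neq 0$. By \eqref{tau} it
preserves $S$, so $H\subset\langle a\rangle Fs^{-1}$. Thus $\langle a\rangle$
has finite index in $H$. Finally, if $H\cap g^{-1}Hg$ is infinite, then it has
finite index in both of the virtually cyclic groups $H$ and $g^{-1}Hg$. Hence
$\langle a\rangle\cap g^{-1}\langle a\rangle g\neq 1$, which means that
$g\in H$.
\end{proof}

\begin{proposition}\label{spread}
Let $G$ act by isometries on a metric space, let $Y$ be a nonempty connected
subset preserved by a subgroup $\Lambda\leq G$, and let $\eps>0$. Suppose that
for each $y\in Y$ the set
\[
S_y=\{g\in G\setminus\{1\}\mid d(y,gy)<\eps\}
\]
is nonempty, consists of elements of infinite order, and satisfies
$w_n(a,b)=1$ for all $a,b\in S_y$. Then either $\Lambda$ is virtually cyclic,
or the restriction $H^1(G;\Z G)\to H^1(\Lambda;\Z G)$ is zero.
\end{proposition}

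\begin{proof}
Fix $y_0\in Y$ and $a_0\in S_{y_0}$. By Lemma \ref{trap}, it is enough to show
that every almost malnormal subgroup $H$ containing $a_0$ contains $\Lambda$.

First, if $H$ meets $S_y$, then it contains $S_y$. To see this, let
$a\in S_y\cap H$ and $b\in S_y$, and write $w_j=w_j(a,b)$. If $w_{j+1}\in H$,
then $w_ja^mw_j^{-1}\in H$, so $w_j\in H$ by \eqref{mal}. Descending from
$w_n=1$, we reach $w_0=b^m\in H$. Since $b$ commutes with $b^m$, one more use
of \eqref{mal} gives $b\in H$.

It follows that the open subsets $\{y\mid S_y\cap H\neq\emptyset\}$ and
$\{y\mid S_y\setminus H\neq\emptyset\}$ of $Y$ are disjoint. They cover $Y$
and the first contains $y_0$, so $S_y\subset H$ for all $y\in Y$. For
$\lambda\in\Lambda$ we now have
$\lambda a_0\lambda^{-1}\in S_{\lambda y_0}\subset H$, and \eqref{mal} gives
$\lambda\in H$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

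\subsection{Components of the thin part}
\begin{proposition}\label{dichotomy}
Let $\eps\leq\mu$ and let $T$ be a component of $M_{<\eps}$. Then either $T$
is homotopy equivalent to a circle, or the restriction
$H^1(M;\Z\Gamma)\to H^1(T;\Z\Gamma)$ is zero.
\end{proposition}

\begin{proof}
Write $T=Y/\Lambda$ as in subsection \ref{thin}. The restriction in question
factors through $H^1(\Lambda;\Z\Gamma)$. By Lemma \ref{relation},
Proposition~\ref{spread} applies to the action of $\Gamma$ on $\widetilde M$
and the subset $Y$. So either the restriction is zero, or $\Lambda$ is
virtually cyclic and Lemma \ref{circle} applies.
\end{proof}

\subsection{The end}\label{end}
Let $M$ be as in Theorem \ref{main}. We may assume that $\partial M$ is
nonempty. Use a collar to identify a closed neighborhood of infinity in $M$
with $\partial M\times[0,\infty)$. Choose $\eps\leq\mu$ so small that
$M_{<\eps}\subset\partial M\times(0,\infty)$. Since $M\setminus M_{<\eps}$ is
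compact, for each component $N$ of $\partial M$ there is a component $T$ of
$M_{<\eps}$ such that
\[
N\times\{t\}\subset T\subset N\times(0,\infty)
\]
for all large $t$. The closed $(n-1)$-manifold $N\times\{t\}$ is then a
retract of $T$, so $H_{n-1}(T;\Z/2)\neq 0$. As $n\geq 3$, the component $T$ is
not homotopy equivalent to a circle. By Proposition \ref{dichotomy}, every
class in $H^1(M;\Z\Gamma)$ vanishes on $T$, and hence on $N\times\{t\}$.

This holds for every $N$, so for $i=1$ the first map in the exact sequence
\[
H^i(\overline M;\Z\Gamma)\longrightarrow H^i(\partial M;\Z\Gamma)
\longrightarrow H^{i+1}(\overline M,\partial M;\Z\Gamma)
\]
is zero. It is also zero for $i=0$, because the thin part is nonempty and so
$\Gamma$ is infinite. By \eqref{dual1} the last group is
$H_{n-1-i}(\widetilde M)$, which vanishes for $i=0,1$ since $\widetilde M$ is
contractible and $n\geq3$. So \eqref{dual2} gives
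\[
H_{n-1-i}(\partial\widetilde M)\cong H^i(\partial M;\Z\Gamma)=0
\qquad(i=0,1).
\]
An $(n-1)$-manifold has no homology in higher degrees, and Theorem \ref{main}
is proved. \qed

\section{The universal cover of the boundary
(Proof of Theorem \ref{universal})}\label{covers}
The extra observation is that the relation $w_n=1$ has bounded length, so that
far enough out it already holds in the fundamental group of the end.

Keep $\eps$, $N$ and $T$ from subsection \ref{end}. Put $E=N\times(0,\infty)$
and $P=\pi_1E=\pi_1N$, and let $\phi\colon P\to\Gamma$ be induced by
inclusion. The group $P$ acts isometrically on the universal cover
$\widetilde E$ with its Riemannian path metric. The inclusion of $E$ lifts to
a $1$-Lipschitz, $\phi$-equivariant map $q\colon\widetilde E\to\widetilde M$.
Let $L\geq 1$ be the length of $w_n$ as a word in $a^{\pm1},b^{\pm1}$. Since
$M$ is complete, we can take $t$ so large that $N\times\{t\}$ lies in $T$ and
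is at distance more than $L\eps$ from the frontier $N\times\{0\}$ of $E$. Let
$Y=\widetilde N\times\{t\}\subset\widetilde E$, a connected $P$-invariant set.
We claim that for $y\in Y$ and $g\in P$,
\begin{equation}\label{lift}
\text{if $d(y,gy)<L\eps$ and $\phi(g)=1$, then $g=1$.}
\end{equation}
Indeed, $q$ sends a path of length less than $L\eps$ from $y$ to $gy$ to a
closed loop in the $L\eps$-ball about $q(y)$. This ball is contractible and
projects into $E$. So the projected loop, which represents $g$, is
nullhomotopic in $E$.

Now we check the hypotheses of Proposition \ref{spread} with $G=\Lambda=P$.
Let $y\in Y$. Its image in $M$ is the base point of an essential loop of
length less than $\eps$. That loop lies in $E$, so $S_y$ is nonempty. By
\eqref{lift}, each element of $S_y$ has nontrivial image in $\Gamma$, and
hence infinite order. If $a,b\in S_y$, then $\phi(a)$ and $\phi(b)$ move
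$q(y)$ by less than $\mu$, so $\phi(w_n(a,b))=1$ by Lemma \ref{relation}. By
the triangle inequality $w_n(a,b)$ moves $y$ by less than $L\eps$, so
$w_n(a,b)=1$ by \eqref{lift}.

The group $\phi(P)$ contains the image of $\pi_1T$, and $T$ is not homotopy
equivalent to a circle. By Lemma \ref{circle}, $P$ is infinite and not
virtually cyclic. Hence $H^0(P;\Z P)=0$, and Proposition \ref{spread} gives
$H^1(P;\Z P)=0$. By \eqref{dual1},
\[
H_{n-1-i}(\widetilde N)\cong H^i(N;\Z P)\cong H^i(P;\Z P)=0\qquad(i=0,1).
\]
Since $N$ was an arbitrary component of $\partial M$, Theorem \ref{universal}
follows. \qed

\section{Infinite topological type (Proof of Theorem \ref{wild})}
\label{infinite}
Fix $o\in M$ and choose $\eps\leq\mu$ with $o\notin M_{<\eps}$. Let
$Q\subset M$ be a compact smooth submanifold of codimension zero whose
interior contains $M\setminus M_{<\eps}$. The manifold
$M\setminus\operatorname{int}Q$ has finitely many components. After adding the
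compact ones to $Q$, we may assume that all of them are noncompact.

Let $W$ be one of these components, and let $T$ be the component of
$M_{<\eps}$ containing it. Take a proper ray that starts at $o$, is transverse
to $\partial W$, and eventually stays in $W$. It crosses the closed
hypersurface $\partial W$ an odd number of times. Counting intersections with
this ray defines a homomorphism $H_{n-1}(M\setminus\{o\};\Z/2)\to\Z/2$, which
is therefore nonzero on $[\partial W]$. Since
$\partial W\subset T\subset M\setminus\{o\}$, we get
$H_{n-1}(T;\Z/2)\neq 0$, so $T$ is not homotopy equivalent to a circle.

By Proposition \ref{dichotomy}, every class in $H^1(M;\Z\Gamma)$ thus vanishes
on $M\setminus Q$, and so comes from $H^1_c(M;\Z\Gamma)$. By \eqref{dual3}
this group is $H_{n-1}(\widetilde M)=0$. Hence $H^1(\Gamma;\Z\Gamma)=0$.

Finally, suppose that $\Gamma=A*B$ with $A$ and $B$ nontrivial, and therefore
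infinite. Define an affine action on $\Z\Gamma$ by $a\star v=av$ for $a\in A$
and $b\star v=b(v-1)+1$ for $b\in B$. By \eqref{unique}, the only fixed point
of $A$ is $0$ and the only fixed point of $B$ is $1$. So $\Gamma$ has no fixed
point, contradicting $H^1(\Gamma;\Z\Gamma)=0$. \qed

\section{Questions}
By duality, the theorem of \cite{AN} gives $H^i(\Gamma;\Z\Gamma)=0$ for all
$i<n/2$ when $M$ has no arbitrarily short closed geodesics. Theorem \ref{wild}
removes this hypothesis for $i=1$, but its proof rests on \eqref{unique},
which is special to degree one.

\begin{question}
Under the hypotheses of Theorem \ref{wild} alone, does $H^i(\Gamma;\Z\Gamma)$
vanish for all $i<n/2$?
\end{question}

\end{document}
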